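# Exact Location of Minimizers and Finite Branch-and-Bound for Degenerate Nonlinear Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a spatial branch-and-bound method that, given exact arithmetic and an exact local solver, solves a nonconvex program with zero tolerance after finitely many branchings. It needs only quadratic growth of a merit function at the global minimizers, with no constraint qualification and no strict complementarity. A higher-order version terminates on every real-analytic program with finitely many global minimizers. We show that these growth conditions are also necessary for any finite proof of optimality based on derivative values and interval enclosures. For a tolerance $\epsilon>0$, the size of the tree is bounded independently of $\epsilon$, and the total work is $O(\log\log(1/\epsilon))$.

## 1. Introduction

Our subject is the global solution of the nonlinear program

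$$\min_x\ f(x)\quad\text{subject to}\quad g_i(x)\le 0,\quad i=1,\dots,m, \tag{1}$$

where $f$ and the $g_i$ are smooth, possibly nonconvex functions on $\mathbb R^n$. An equality is written as two inequalities. The constraints include the bounds $-1\le x_j\le 1$, which define a cube $X$. We assume that (1) is feasible, and write $f^*$ for its optimal value and $\mathcal S$ for its set of global minimizers.

A spatial branch-and-bound method subdivides $X$. It discards a piece once a relaxation shows that the piece has no feasible point with value below $U-\epsilon$, where $U$ is the best value found and $\epsilon$ is a tolerance. The tree usually grows without bound as $\epsilon\downarrow0$, because pieces near a minimizer survive until they are very small. A method has *finite termination* if it stops for $\epsilon=0$ in exact arithmetic.

In his survey of complete search, Neumaier [18] discusses whether finite termination can be achieved for general problems. He notes that guarantees were available only when the optimum is attained at an extreme point. He expects a proof to be possible for second-order methods at nondegenerate minimizers, and observes that under degeneracy the behavior can be arbitrarily poor. We settle the question, including the degenerate case, in terms of the merit function

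$$\theta(x)=\max\{f(x)-f^*,\ g_1(x),\dots,g_m(x)\}.$$

We say that *growth of order $p$* holds at $x^*\in\mathcal S$ if there is $c>0$ such that

$$\theta(x)\ge c\,\|x-x^*\|^p\quad\text{for all $x$ near $x^*$}. \tag{2}$$

The first part of the paper treats $p=2$. This case allows dependent constraint gradients, weakly active constraints, and even the absence of Lagrange multipliers. Section 3 constructs a regular system of equations that has $x^*$ as a solution. Section 4 shows that a simple relaxation is exact on narrow cones with apex $x^*$. The relaxation is a linear program, supplemented by one convex quadratic inequality if some minimizer has no multipliers. Finite termination follows in Theorem 10.

The second part treats arbitrary $p$ (Theorem 12) and proves a converse (Theorem 13). Together these results characterize the problems whose optimal value can be proved from finitely many derivative values and interval enclosures. Among real-analytic problems, they are exactly those for which $\mathcal S$ is finite.

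Finite methods are known for problems with special structure. Shectman and Sahinidis [23] and Al-Khayyal and Sherali [3] treat problems with extreme-point solutions, and Burer and Vandenbussche [8] treat quadratic programs by branching on complementarity. For polynomial data, Nie [19] proved finite convergence of Lasserre's hierarchy under linear independence, strict complementarity, and second-order sufficiency.

For general data, Du and Kearfott [9], Wechsung, Schaber, and Barton [25], and Kannan and Barton [15] estimate the number of smallest boxes that cluster around a minimizer. They give conditions under which this number stays bounded as $\epsilon\downarrow0$. The size of these boxes still tends to zero, so the depth of the tree is not bounded. The work closest to ours is that of Schichl, Markót, and Neumaier [21], who remove a whole neighborhood of a minimizer by a Krawczyk-type uniqueness test. Such a test needs a nonsingular system of optimality conditions.

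Several of our ingredients have precedents. Conical subdivision goes back to Tuy [24], and bounding linear programs built around a local solution were used by Epperly and Swaney [10]. Subdivision into cones certifies strict positivity of forms in [1, 7]. The function $\theta$ is the improvement function at level $f^*$; see [22] for its use in branch-and-bound. Our regular systems are instances of deflation [12, 16, 17]. Izmailov and Solodov [14] construct regular systems for degenerate programs under second-order sufficiency with a single multiplier.

The results are theoretical. For $\epsilon=0$ we assume exact sign tests, and we count the solution of a regular system of equations as one operation. For $\epsilon>0$ no such solver is needed. Our constants depend on the problem and can be exponential in $n$.

## 2. Assumptions, Notation, and Preliminary Results

In this section we relate (2) to familiar conditions and specify the information that the algorithms use.

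Throughout, $\|\cdot\|$ is the $\infty$-norm, $\phi_0=f$, and $\phi_i=g_i$ for $i\ge1$. The function $\theta$ is nonnegative and its zero set is $\mathcal S$. If (2) holds at every point of the compact set $\mathcal S$, then $\mathcal S$ is finite. Sections 3 to 5 use the following assumption.

**Assumption 1.** The functions $\phi_i$ have locally Lipschitz second derivatives, and growth of order 2 holds at every point of $\mathcal S$.

Given $x^*\in\mathcal S$, we put

$$\psi_0=f-f^*,\qquad \psi_i=g_i\ \ (i\ge1),\qquad I=\{i\ge0:\psi_i(x^*)=0\}.$$

Near $x^*$ we then have $\theta=\max_{i\in I}\psi_i$.

**Lemma 1.** *Let $Y$ be a closed set containing $x^*\in\mathcal S$, and let $\operatorname{dist}(x,Y)=O(\theta(x))$ near $x^*$. If the inequality in (2) holds for all $x\in Y$ near $x^*$, then growth of order $p$ holds at $x^*$.*

*Proof.* Let $\hat x$ be a point of $Y$ nearest to $x$. Since $\theta$ is locally Lipschitz,
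$$c\|\hat x-x^*\|^p\le\theta(\hat x)\le\theta(x)+O(\|x-\hat x\|)=O(\theta(x)).$$
Hence $\|x-x^*\|\le\|x-\hat x\|+\|\hat x-x^*\|=O(\theta(x)^{1/p})$. ∎

The next result collects standard sufficient conditions. Part (a) is the second-order condition of Fritz John type; see Ioffe [13].

**Proposition 2.** *Let the data be twice continuously differentiable and let $x^*\in\mathcal S$. Growth of order 2 holds at $x^*$ in each of the following cases.*

*(a) For every $d\ne0$ with $\nabla\psi_i(x^*)^Td\le0$ for all $i\in I$, there are $\lambda_i\ge0$ such that*
$$\sum_{i\in I}\lambda_i\nabla\psi_i(x^*)=0,\qquad \sum_{i\in I}\lambda_i\,d^T\nabla^2\psi_i(x^*)d>0.$$

*(b) Near $x^*$, the distance to the feasible set is $O(\max\{0,g_1(x),\dots,g_m(x)\})$, and $f(x)\ge f^*+c\|x-x^*\|^2$ for feasible $x$, where $c>0$.*

*If the data are real-analytic and $x^*$ is isolated in $\mathcal S$, then growth of some order holds at $x^*$.*

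*Proof.* If (2) fails for $p=2$, there are points $x_k=x^*+t_kd_k$ with $t_k\downarrow0$, $\|d_k\|=1$, $d_k\to d$, and $\theta(x_k)=o(t_k^2)$. Then $\nabla\psi_i(x^*)^Td\le0$ for $i\in I$. For the $\lambda_i$ in (a), the sum $\sum\lambda_i\psi_i(x_k)$ is at least a positive multiple of $t_k^2$ when $k$ is large. It is also at most $\theta(x_k)\sum\lambda_i$, a contradiction.

Part (b) is Lemma 1 with $Y$ the feasible set. The last claim is Theorem A.1, applied to $\theta$ and $\|x-x^*\|$ on a small cube about $x^*$. ∎

The error bound in (b) follows from the Mangasarian–Fromovitz constraint qualification [20]. Two examples on $X$, both with $\mathcal S=\{0\}$, show what Assumption 1 permits. The problem of minimizing $x_1$ subject to $x_1^2+x_2^2\le0$ has no Lagrange multipliers. The problem

$$\min\ x_3\quad\text{subject to}\quad \pm(x_1^2-x_2^2)\le x_3,\quad \pm2x_1x_2\le x_3,$$

which is of the type studied by Anitescu [4], has many. Each of them gives a Lagrangian Hessian with trace zero on the critical subspace, so none satisfies the usual second-order sufficient condition. Both problems have growth of order 2.

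Bisecting $X$ in every coordinate $k$ times gives the closed *cubes of level $k$*, which have radius $r=2^{-k}$. If $B$ is such a cube, $2B$ denotes the concentric cube of radius $2r$.

The algorithms evaluate derivatives at points and call an *enclosure routine*. Given $i$, a multi-index $\alpha$, and a cube $Q$, this routine returns a bounded open interval containing $\partial^\alpha\phi_i(Q)$. For fixed $\alpha$, the width of the interval must tend to zero with the radius of $Q$, uniformly for $Q$ in a bounded set. Outward-rounded interval arithmetic of increasing precision is the usual example.

Let $\omega_p(B)$ be $n^p/p!$ times the largest width returned for $Q=2B$, over all $i$ and all $|\alpha|=p$. Let $T^p_y\phi_i$ be the Taylor polynomial of degree $p$ at $y$. The Lagrange form of the remainder gives

$$|\phi_i(y+u)-T_y^p\phi_i(u)|\le\omega_p(B)\|u\|^p\quad\text{whenever } y,\ y+u\in2B, \tag{3}$$

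and $\omega_p(B)\to0$ uniformly as $r\to0$.

We shall need to decide whether a function vanishes at an unknown point $x^*$. For this we use the thresholding device of Facchinei, Fischer, and Kanzow [11], which Wright [26] extended to separate weakly from strongly active constraints. Those papers estimate the distance to the solution by a residual. Here the radius of a cube serves as the estimate.

**Lemma 3.** *Let $\Psi$ be a finite family of functions that are Lipschitz near $x^*$. If $r>0$ is sufficiently small and $\|z-x^*\|\le r$, then every $\psi\in\Psi$ satisfies*
$$|\psi(z)|\le\sqrt r\iff\psi(x^*)=0.$$

*Proof.* We have $\psi(z)=\psi(x^*)+O(r)$. Also $r=o(\sqrt r)$ and $\sqrt r\to0$. ∎

Tolerances lie in $[0,1/2]$. The constants in $O(\cdot)$ and the meaning of "sufficiently small" may depend on the problem and on the enclosure routine. They never depend on $\epsilon$ or on the particular cube.

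## 3. Locating a Degenerate Minimizer

This section gives a procedure that attaches a *candidate* $y\in2B$ to each cube $B$. When $B$ is small and contains a global minimizer, the candidate is that minimizer or an accurate approximation to it.

### 3.1. The Location Procedure

Let $J(x)$ be a matrix function. Let $R$ and $C$ be sets of rows and columns of equal size, with complements $\bar R$ and $\bar C$. Where $J_{RC}$ is nonsingular, the Schur complement is

$$E=J_{\bar R\bar C}-J_{\bar RC}J_{RC}^{-1}J_{R\bar C}.$$

If $R$ and $C$ are empty, then $E=J$. By Schur's determinant formula, adding the row and column of a nonzero entry of $E$ to $R$ and $C$ keeps $J_{RC}$ nonsingular.

We also define
$$N(\epsilon)=\lceil\log_2(1+4\log_2(1/\epsilon))\rceil\ \text{ for }\epsilon>0,\qquad N(0)=\infty.$$

> **Procedure LOC.** The input is a cube $B$ with center $z$ and radius $r$, and a tolerance $\epsilon$.
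>
> 1. Set $A=\{i\ge1:|g_i(z)|\le\sqrt r\}$. Let $J^1$ be the Jacobian of $g_A$, and $J^2$ the Jacobian of $(f,g_A)$.
> 2. For $\ell=1,2$, start with $R=C=\emptyset$. While the Schur complement of $J^\ell$ at $z$ has an entry larger than $\sqrt r$ in magnitude, add the row and column of such an entry to $R$ and $C$. Let $E^\ell(x)$ be the Schur complement of $J^\ell(x)$ for the final $R$ and $C$.
> 3. Let $F(x)$ be the vector formed by $g_A(x)$ and all entries of $E^1(x)$ and $E^2(x)$.
> 4. Starting from $z$, take $N(\epsilon)$ Gauss–Newton steps $x\leftarrow x-F'(x)^\dagger F(x)$, passing to the limit if $\epsilon=0$. Return the result as $y$. If the iteration fails or its result is outside $2B$, return $y=z$.

The next two lemmas show that $x^*$ is a regular zero of $F$.

**Lemma 4.** *Let Assumption 1 be satisfied, and let $B$ be a sufficiently small cube containing $x^*\in\mathcal S$. Then $A=I\setminus\{0\}$, both final blocks $J^\ell_{RC}(x^*)$ are nonsingular, and $F(x^*)=0$.*

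*Proof.* Lemma 3, applied to the $g_i$, gives the claim about $A$.

Apply the lemma next to the entries of all Schur complements of $J^1$ and $J^2$ whose pivot blocks are nonsingular at $x^*$. These entries form a finite family of functions that are Lipschitz near $x^*$. As long as the current block is nonsingular at $x^*$, Step 2 therefore selects only entries that are nonzero at $x^*$, and the next block is again nonsingular there. For the same reason, the loop ends exactly when the Schur complement vanishes at $x^*$. ∎

**Lemma 5.** *In the setting of Lemma 4, $F'(x^*)$ has full column rank.*

*Proof.* Suppose that $F'(x^*)d=0$ with $d\ne0$. Then $J^1(x^*)d=0$. After a change of sign we may assume that $\nabla f(x^*)^Td\le0$. If this product is zero, let $G=(f,g_A)$, $J=J^2$, and $E=E^2$. Otherwise let $G=g_A$, $J=J^1$, and $E=E^1$. In both cases $J=G'$ and $J(x^*)d=0$.

Using the sets $R$ and $C$ that belong to $J$, define a $C^1$ vector field near $x^*$ by

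$$V_{\bar C}(x)=d_{\bar C},\qquad V_C(x)=-J_{RC}(x)^{-1}J_{R\bar C}(x)\,d_{\bar C}.$$

Since $J(x^*)d=0$, we have $V(x^*)=d$. The components of $J(x)V(x)$ indexed by $R$ vanish, and the remaining ones form the vector $E(x)d_{\bar C}$.

Let $\xi(t)$ be the integral curve of $V$ with $\xi(0)=x^*$. The entries of $E$ are components of $F$, so they vanish at $x^*$ together with their derivatives in the direction $d$. Thus $E(\xi(t))=o(t)$, and

$$\frac{d}{dt}G(\xi(t))=o(t),\qquad G(\xi(t))-G(x^*)=o(t^2).$$

If $f$ is not a component of $G$, then $f(\xi(t))<f^*$ for small $t>0$. In either case $\theta(\xi(t))=o(t^2)$ as $t\downarrow0$. Since $\|\xi(t)-x^*\|/t\to\|d\|$, this contradicts growth of order 2. ∎

**Theorem 6.** *Let Assumption 1 be satisfied, and let $B$ be a sufficiently small cube containing $x^*\in\mathcal S$. Then Procedure LOC returns a point $y$ with*
$$\|y-x^*\|\le r\epsilon^4. \tag{4}$$
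*In particular, $y=x^*$ when $\epsilon=0$.*

*Proof.* Only finitely many maps $F$ can arise. Each has a Lipschitz Jacobian of full column rank near $x^*$, and each vanishes at $x^*$. A Gauss–Newton step from a point $x$ near $x^*$ therefore satisfies

$$\|x^+-x^*\|=\big\|F'(x)^\dagger\big(F'(x)(x-x^*)-F(x)\big)\big\|\le\kappa\|x-x^*\|^2,$$

with a common constant $\kappa$. If $\kappa r\le1/2$, the error after $j$ steps is at most $r\,2^{1-2^j}$. The definition of $N(\epsilon)$ now gives (4). Finally, (4) implies $y\in2B$. ∎

### 3.2. Computational Aspects

Each Gauss–Newton step uses only first and second derivatives of the data and a polynomial number of arithmetic operations. No multiplier estimates are formed.

For $\epsilon=0$ we regard the limit in Step 4 as the output of a local solver. Outside the situation of Theorem 6 the solver may return any point. This is harmless, because a candidate is used only as an expansion point, or as an incumbent after its feasibility has been checked.

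Some primitive of this kind is unavoidable, since even the minimizer of a convex function is usually not obtainable by finitely many arithmetic operations. If the data are $C^3$, then $\|F\|_2^2$ is strongly convex on $2B$ in the situation of Theorem 6, with minimizer $x^*$. The primitive is then the customary one of solving a convex program exactly.

## 4. Linear Relaxations on Cones

Let $B$ be a cube of level $k$ with candidate $y\in2B$, and write $\omega=\omega_2(B)$. Divide each of the $2n$ facets of the unit sphere $\{\|d\|=1\}$ into $2^{k(n-1)}$ closed cubical *cells* of radius $r=2^{-k}$. The cone generated by a cell $D$ is polyhedral, and $\|u\|$ is a linear function on this cone.

Let $\bar d$ be the center of $D$, let $H_i=\nabla^2\phi_i(y)$, and let $|H_i|$ be the sum of the absolute values of the entries of $H_i$. Define

$$\mu_i=\tfrac12\bar d^TH_i\bar d-r|H_i|-\omega,\qquad \ell_i(u,s)=\phi_i(y)+\nabla\phi_i(y)^Tu+\mu_is.$$

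Since $d^TH_id-\bar d^TH_i\bar d=(d-\bar d)^TH_i(d+\bar d)$, we have

$$\mu_i+\omega\le\tfrac12d^TH_id\le\mu_i+\omega+2r|H_i|\quad\text{for all } d\in D. \tag{5}$$

The relaxation for the cell $D$ is the following linear program in $(u,s)\in\mathbb R^n\times\mathbb R$:

$$\begin{aligned}\min\ \ &\ell_0(u,s)\\ \text{subject to}\ \ &\ell_i(u,s)\le0,\quad i=1,\dots,m,\\ &y+u\in B,\quad u\in\operatorname{cone}D,\quad 0\le s\le3r\|u\|.\end{aligned}\tag{6}$$

We add to (6) the convex constraint

$$\|u\|^2\le s. \tag{7}$$

This constraint may be omitted if every global minimizer of (1) is a Karush–Kuhn–Tucker (KKT) point. Let $\beta(B)$ be the least optimal value over all cells, where an infeasible relaxation has value $+\infty$.

**Lemma 7.** *Every feasible $x\in B$ satisfies $\beta(B)\le f(x)$. Moreover, for each $\gamma>0$, all sufficiently small cubes on which $\theta\ge\gamma$ satisfy $\beta(B)\ge f^*$.*

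*Proof.* Let $x\in B$ be feasible. Put $u=x-y$ and $s=\|u\|^2$, and choose $D$ with $u\in\operatorname{cone}D$. Then $\|u\|\le3r$, and (3) and (5) give $\ell_i(u,s)\le\phi_i(x)$ for all $i$. So $(u,s)$ satisfies (6) and (7), with objective value at most $f(x)$.

For the second claim, let $(u,s)$ be feasible in (6) and put $x=y+u$. Then $\ell_i(u,s)=\phi_i(x)+O(r)$ for all $i$. For small $r$ this excludes $g_i(x)\ge\gamma$. Hence $f(x)\ge f^*+\gamma$, and so $\ell_0(u,s)\ge f^*$. ∎

The variable $s$ stands for $\|u\|^2$, and all the functions share it. As a result, a point of the relaxation behaves like an actual point at distance $s/\|u\|$ along the same ray. The next proof uses this fact to show that the relaxation is exact at a minimizer.

**Lemma 8.** *Let Assumption 1 be satisfied, and let $B$ be a sufficiently small cube containing $x^*\in\mathcal S$. If $\delta=\|y-x^*\|\le r$, then*
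$$\beta(B)\ge f^*-O(\delta^{1/4}).$$
*In particular, $\beta(B)\ge f^*$ when $y=x^*$.*

*Proof.* It suffices to consider points $(u,s)$ that are feasible for the relaxation of some cell $D$ and have $\ell_0(u,s)\le f^*$. We first show that

$$s=O(\delta^{1/2}). \tag{8}$$

We may assume that $s>0$, and hence that $u\ne0$. Put

$$t=\|u\|,\qquad d=u/t\in D,\qquad\sigma=s/t\in(0,3r].$$

Let $L$ be a Lipschitz constant for the $\psi_i$ near $x^*$. For $i\in I$ we have $|\psi_i(y)|\le L\delta$ and

$$\psi_i(y)+t\big(\nabla\psi_i(y)^Td+\mu_i\sigma\big)\le0.$$

Therefore $\nabla\psi_i(y)^Td+\mu_i\sigma\le L\delta/t$.

Now consider the point $x'=y+\sigma d$, which is within $4r$ of $x^*$. By Taylor's theorem and (5), there is $\nu=\omega+O(r)$ such that, for all $i\in I$,

$$\psi_i(x')\le\psi_i(y)+\sigma\big(\nabla\psi_i(y)^Td+\mu_i\sigma\big)+\nu\sigma^2\le L\delta(1+\sigma/t)+\nu\sigma^2.$$

The last expression is thus an upper bound on $\theta(x')$. We take $r$ so small that $\nu\le c/8$, where $c$ is the constant in (2).

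If $\sigma<2\delta$, then $s=\sigma t\le6r\delta$, which gives (8). Otherwise $\|x'-x^*\|\ge\sigma/2$, so $\theta(x')\ge c\sigma^2/4$, and

$$\frac c8\,\sigma^2\le L\delta(1+\sigma/t).$$

Multiplying by $t^2$ yields $\frac c8s^2\le L\delta(t^2+\sigma t)\le18Lr^2\delta$. This proves (8).

If (7) is imposed, then $\|u\|=O(\delta^{1/4})$ by (8), and hence $\ell_0(u,s)\ge f^*-O(\delta^{1/4})$.

If (7) is omitted, let $\lambda\ge0$ be a KKT multiplier at $x^*$, and put $\mathcal L=f+\sum_{i\ge1}\lambda_ig_i$. Then $\mathcal L(x^*)=f^*$ and $\nabla\mathcal L(x^*)=0$. Using (8) again, we obtain

$$\ell_0(u,s)\ge\ell_0(u,s)+\sum_{i\ge1}\lambda_i\ell_i(u,s)=\mathcal L(y)+\nabla\mathcal L(y)^Tu+O(s)\ge f^*-O(\delta^{1/2}).\qquad∎$$

## 5. Branch-and-Bound and Finite Termination

We now combine the candidates and the bounds. The algorithm is stated so that it can be used again in Section 6.

> **Algorithm BB.** The input is a tolerance $\epsilon$. Set $U=+\infty$ and $\mathcal Q=\{X\}$. For $k=0,1,2,\dots$:
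>
> 1. Compute the candidates of all cubes in $\mathcal Q$.
> 2. For each candidate $y$, if $\max_ig_i(y)\le\epsilon$ and $f(y)<U$, set $\hat x=y$ and $U=f(y)$.
> 3. Delete from $\mathcal Q$ every cube with $\beta(B)\ge U-\epsilon$.
> 4. If $\mathcal Q$ is empty, stop and return $\hat x$. Otherwise replace each cube by its $2^n$ subcubes of level $k+1$.

The analysis uses three properties of the candidates and bounds.

- **(B1)** $\beta(B)\le f(x)$ for every feasible $x\in B$.
- **(B2)** For each $\gamma>0$, all sufficiently small cubes on which $\theta\ge\gamma$ satisfy $\beta(B)\ge f^*$.
- **(B3)** Every sufficiently small cube that meets $\mathcal S$ satisfies $\beta(B)\ge f^*-\epsilon/2$. It also has a candidate $y$ with $f(y)\le f^*+\epsilon/2$ and $\max_ig_i(y)\le\epsilon$.

**Lemma 9.** *If (B1) holds and Algorithm BB stops, then*
$$\max_ig_i(\hat x)\le\epsilon,\qquad f(\hat x)\le f^*+\epsilon. \tag{9}$$
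*If (B1)–(B3) hold, there is a level $K$, independent of $\epsilon$, by which the algorithm stops.*

*Proof.* When a cube containing a global minimizer is deleted, (B1) gives $f^*\ge U-\epsilon$. This inequality persists, because $U$ never increases. The first claim follows.

Choose a level $k_1$ at which (B3) applies. Suppose that a cube of this level is in $\mathcal Q$ and meets $\mathcal S$. After Step 2 we have $U\le f^*+\epsilon/2$, so Step 3 deletes the cube. Thus no cube meeting $\mathcal S$ survives level $k_1$, and $U-\epsilon\le f^*$ from then on.

All surviving cubes lie in the union of the cubes of level $k_1$ that miss $\mathcal S$. This union is compact and does not depend on $\epsilon$, and $\theta$ is bounded below on it by some $\gamma>0$. By (B2), every remaining cube is deleted by some level $K$ that does not depend on $\epsilon$. ∎

**Theorem 10.** *Let Assumption 1 be satisfied. Run Algorithm BB with the candidates of Procedure LOC and the bounds of Section 4.*

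*(a) The algorithm stops for every $\epsilon\in[0,1/2]$. The numbers of cubes and of relaxations are bounded independently of $\epsilon$.*

*(b) For $\epsilon=0$, the returned point is a global minimizer.*

*(c) For $\epsilon>0$, the returned point satisfies (9). The run uses $O(1)$ enclosures and, as $\epsilon\downarrow0$, $O(\log\log(1/\epsilon))$ derivative evaluations and arithmetic operations.*

*Proof.* Properties (B1) and (B2) are Lemma 7. If $B$ is small and contains $x^*\in\mathcal S$, then Theorem 6 and Lemma 8 give

$$\beta(B)\ge f^*-O(r^{1/4}\epsilon),\qquad f(y)\le f^*+O(r\epsilon^4),\qquad g_i(y)\le O(r\epsilon^4).$$

These estimates imply (B3) for small $r$. Lemma 9 now yields (a), (b), and (9).

For each of the boundedly many cubes, we take $N(\epsilon)$ Gauss–Newton steps and examine boundedly many relaxations of fixed size. Comparing the value of one relaxation with $U-\epsilon$ takes a bounded number of operations by Theorem A.2. ∎

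In an implementation one would start with the $2n$ facets as cells and subdivide only those that fail the test, down to radius $r$. In the definition of $\mu_i$, the radius of the current cell then replaces $r$. This does not affect the theorem, because the finest cells are still examined when they are needed.

## 6. Higher-Order Growth and Analytic Programs

Quadratic growth fails for a function such as $f(x)=(x_2-\sin x_1)^2+x_1^8$. Its $\epsilon$-optimal set contains an arc with length of order $\epsilon^{1/8}$. A method that has to cover this set by boxes of width $\sqrt\epsilon$ therefore needs at least of order $\epsilon^{-3/8}$ boxes. We now show that the tree can be kept bounded for problems of this kind as well.

In this section the data are $C^\infty$. For a vector field $V$, we write $V\phi=\nabla\phi^TV$, and $V^q\phi$ denotes $q$ applications of this operation.

> **Procedure LOC$_p$.** The input is as in Procedure LOC. Let $V_1,\dots,V_n$ be the coordinate vector fields. For $j=1,\dots,n$:
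>
> 1. Find $i\in\{0,\dots,m\}$ and $q\in\{0,\dots,p-1\}$ such that
> $$|V_j^q\phi_i(z)|\le\sqrt r<|V_j^{q+1}\phi_i(z)|.$$
> If there is no such pair, return $y=z$.
> 2. Set $F_j=V_j^q\phi_i$.
> 3. For each $l>j$, replace $V_l$ by $(V_jF_j)V_l-(V_lF_j)V_j$.
>
> Then apply Step 4 of Procedure LOC to $F=(F_1,\dots,F_n)$.

Every function that appears here is a polynomial in finitely many derivatives of the data.

**Lemma 11.** *Let growth of order $p\ge2$ hold at $x^*\in\mathcal S$, and let $B$ be a sufficiently small cube containing $x^*$. Then Procedure LOC$_p$ returns a point that satisfies (4).*

*Proof.* Over all possible choices in Step 1, only finitely many functions can be tested. By Lemma 3, the test in Step 1 is therefore equivalent to

$$V_j^q\phi_i(x^*)=0\ne V_j^{q+1}\phi_i(x^*). \tag{10}$$

We prove by induction that, at the start of stage $j$, the vectors $V_j(x^*),\dots,V_n(x^*)$ are linearly independent, and $V_lF_a\equiv0$ whenever $a<j\le l$. This is clear for $j=1$.

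Suppose that no pair satisfies (10) at stage $j$. Let $\xi$ be the integral curve of $V_j$ with $\xi(0)=x^*$. Then $\xi'(0)\ne0$, and $V_j^q\phi_i(x^*)$ is the $q$th derivative of $\phi_i\circ\xi$ at zero.

If $g_i(x^*)=0$, the failure of (10) for $q=0,\dots,p-1$ gives $g_i(\xi(t))=O(|t|^{p+1})$. If $V_jf(x^*)=0$, its failure for $q=1,\dots,p-1$ gives $f(\xi(t))-f^*=O(|t|^{p+1})$. If $V_jf(x^*)\ne0$, then $f(\xi(t))<f^*$ for all small $t$ of one sign. So $\theta(\xi(t))=O(|t|^{p+1})$ for small $t$ of at least one sign, which contradicts (2).

Hence Step 1 succeeds, and $F_j(x^*)=0\ne V_jF_j(x^*)$. The fields produced in Step 3 annihilate $F_j$ by construction. They annihilate the earlier $F_a$ because the old fields do. They are independent at $x^*$ because $V_jF_j(x^*)\ne0$. This completes the induction.

At the end, the matrix with entries $V_lF_a(x^*)$ is triangular with a nonzero diagonal. Thus $F(x^*)=0$ and $F'(x^*)$ is nonsingular, and the proof of Theorem 6 applies. ∎

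Let $y$ be the candidate returned by Procedure LOC$_p$, and define

$$P_i(u)=T_y^p\phi_i(u)-\omega_p(B)\|u\|^p,$$

$$\beta_p(B)=\min\{P_0(u):\ y+u\in B,\ P_i(u)\le0,\ i=1,\dots,m\}.$$

This relaxation is nonconvex, but it is semialgebraic. The test $\beta_p(B)\ge U-\epsilon$ therefore takes a bounded number of operations by Theorem A.2. Polynomial bounds and real algebraic decision procedures are combined in a similar way by Akbarpour and Paulson [2].

Fix a cap $\bar p\in\{2,3,\dots,\infty\}$. The *higher-order method* is Algorithm BB with the following choices. At level $k$, it computes a candidate and a bound for each $p=2,\dots,\min\{\bar p,k+2\}$, and it sets $\beta(B)=\max_p\beta_p(B)$. With $\bar p=\infty$, the order of growth need not be known.

**Theorem 12.** *Let the data be $C^\infty$, and let growth of some finite order at most $\bar p$ hold at each point of $\mathcal S$. Then conclusions (a)–(c) of Theorem 10 hold for the higher-order method.*

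*Proof.* The set $\mathcal S$ is finite, so a single order $p$ with $2\le p\le\bar p$ is valid at all of its points. For any order, (3) gives

$$\phi_i(y+u)-2\omega_p(B)\|u\|^p\le P_i(u)\le\phi_i(y+u)\quad\text{for } y+u\in B. \tag{11}$$

The right inequality proves (B1). The left inequality, used with order 2, proves (B2) as in Lemma 7.

For (B3), let $B$ be a small cube containing $x^*\in\mathcal S$, and let $y$ be its candidate of order $p$. By Lemma 11, $\delta=\|y-x^*\|\le r\epsilon^4$. Let $u$ be feasible for the relaxation of order $p$, with $P_0(u)\le f^*$. By (11),

$$\theta(y+u)\le2\omega_p(B)\|u\|^p.$$

If $\|u\|>2\delta$, then (2) gives $\theta(y+u)\ge c\,2^{-p}\|u\|^p$. This is impossible once $\omega_p(B)<c\,2^{-p-1}$. Hence $\|u\|\le2\delta$, and (11) yields $P_0(u)\ge f^*-O(\delta)$. Property (B3) follows.

Lemma 9 now bounds the number of levels, and with it the orders that are used. The operation count is obtained as in Theorem 10. ∎

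## 7. Necessity of the Growth Condition

Consider a finite list of true statements about the data, each of one of two kinds:

- $\partial^\alpha\phi_i(z)=a$, where $z$ is a point and $\alpha$ is any order for which the derivative exists;
- $\partial^\alpha\phi_i(Q)\subset(a,b)$, where $Q$ is a compact box and $|\alpha|\le p$.

We call the list a *certificate of order $p$* if every problem of the form (1) that has the same smoothness, and satisfies all the statements, has optimal value at least $f^*$.

The definition does not ask how the points and boxes were chosen. It covers any finite branch-and-bound run, with any branching rule and any local solver, whose deletions are justified by information of these two kinds. In particular, each of our methods produces a certificate when it stops with $\epsilon=0$. Indeed, the deleted cubes cover $X$, and the proof of (B1) uses only (3) and the derivatives at the candidates.

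**Theorem 13.** *Let the data be $C^p$. If a certificate of order $p$ exists, then growth of order $p$ holds at every point of $\mathcal S$.*

*Proof.* Let $Z$ be the finite set of points that occur in statements of the first kind. Each set $\partial^\alpha\phi_i(Q)$ is compact. So there is $\eta>0$ such that all statements of the second kind stay true when the derivatives of order at most $p$ change by less than $\eta$.

Fix a $C^\infty$ function $\chi$ with support in $\{\|x\|\le1/2\}$ and $\chi(0)=1$. Let $M$ bound its derivatives of orders $0$ to $p$. We claim that

$$\theta(\bar x)\ge\frac\eta M\,\min\{1,\operatorname{dist}(\bar x,Z)\}^p\quad\text{for all }\bar x\in X. \tag{12}$$

Suppose that (12) fails at $\bar x$. Put $h=\min\{1,\operatorname{dist}(\bar x,Z)\}$, which is then positive, and choose $\kappa$ with $\theta(\bar x)<\kappa<\eta h^p/M$. With $\chi_h(x)=\chi((x-\bar x)/h)$, define

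$$\tilde f=f-\kappa\chi_h,\qquad \tilde g_i=g_i-\max\{g_i(\bar x),0\}\,\chi_h.$$

The bounds on the variables are unchanged, since $\bar x\in X$. The perturbations vanish near $Z$, and their derivatives of order at most $p$ are bounded by $\kappa Mh^{-p}<\eta$. The new problem therefore satisfies every statement in the list.

However, $\bar x$ is feasible for the new problem, and
$$\tilde f(\bar x)\le f^*+\theta(\bar x)-\kappa<f^*.$$
This contradicts the definition of a certificate and proves (12).

By (12), $\mathcal S\subset Z$. Near a point $x^*\in\mathcal S$ we thus have $\operatorname{dist}(x,Z)=\|x-x^*\|$, so the inequality in (2) holds on $X$ near $x^*$. Since $\operatorname{dist}(x,X)\le\theta(x)$ for all $x$, Lemma 1 completes the proof. ∎

The argument also applies when the competing problems are restricted in either of two natural ways. If a pair of constraints represents an equality, we use the coefficient $g_i(\bar x)$ for each member of the pair, and the equality structure is preserved. If the competing problems must be analytic, we replace $\chi_h$ by a polynomial. By Weierstrass approximation and Hermite interpolation, this polynomial can be chosen $C^p$-close to $\chi_h$ on all the boxes, with the same value at $\bar x$ and the same listed derivatives on $Z$.

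Combining Theorems 10, 12, and 13 with Proposition 2 gives the characterization announced in Section 1.

**Corollary 14.** *Let $\epsilon=0$.*

*(a) For data with locally Lipschitz second derivatives, the following are equivalent: growth of order 2 holds on $\mathcal S$; a certificate of order 2 exists; the method of Section 5 stops.*

*(b) For $C^\infty$ data and finite $p\ge2$, the following are equivalent: growth of order $p$ holds on $\mathcal S$; a certificate of order $p$ exists; the higher-order method with $\bar p=p$ stops.*

*(c) For real-analytic data, the following are equivalent: $\mathcal S$ is finite; a certificate of some order exists; the higher-order method with $\bar p=\infty$ stops.*

## 8. Summary and Possible Extensions

Degeneracy of the constraints is no obstacle to finite termination of spatial branch-and-bound. What decides the matter is the growth of $\theta$ at the global minimizers. Under quadratic growth, the relaxations are linear programs, with at most one added quadratic inequality, and they are exact on a fixed neighborhood of each minimizer. Under growth of higher order, Taylor models of that order suffice. Without such growth, no finite proof from derivative values and open enclosures exists.

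Theorem 13 does not apply to methods that use the algebraic form of the data. The method of [8], for example, handles quadratic programs with a continuum of minimizers. It would be useful to know which symbolic information allows a general method to treat such problems, especially when the continuum arises from a symmetry.

We have given no a priori bound on the level $K$ and have made no numerical tests. The higher-order method relies on a real algebraic decision procedure, and a version with linear relaxations would be preferable. A floating-point implementation would have to use $\epsilon>0$. Lemma 8 already tolerates an inexact apex, but rounding errors in the relaxations have yet to be analyzed.

## Appendix A. Two Results from Real Geometry

For reference, we state the two external results used in the proofs.

**Theorem A.1** (Łojasiewicz; see [6, Theorem 6.4]). *Let $a$ and $b$ be continuous subanalytic functions on a compact cube, and suppose that $b$ vanishes wherever $a$ does. Then $|a|\ge c|b|^p$ on the cube, for some $c>0$ and some positive integer $p$.*

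A maximum of finitely many functions that are analytic near the cube is continuous and subanalytic.

**Theorem A.2** (Tarski; see [5]). *Fix the number of variables, the number of polynomials, and a bound on their degrees. Whether a given Boolean combination of inequalities in these polynomials has a real solution can be decided from the coefficients by a bounded number of arithmetic operations and comparisons.*
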